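\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Spin-glass barriers on hypercubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Gaussian Ising spin glass on a hypercubic lattice in $d\ge3$ dimensions, we bound all energy barriers in a cube of side $L$, and the logarithm of the relaxation time, in terms of the density of domain walls. The energy barriers are $o(L^{d-1})$ unless incongruent ground states exist. The barrier exponent $\psi$ is strictly below $d-1$ if the ground state with free boundaries converges at any power-law rate as the system grows. The value $\psi=d-1$ of the hierarchical lattice is thus incompatible with the droplet picture on hypercubic lattices.
\end{abstract}

\maketitle

In the droplet picture of spin glasses, an excitation of size $L$ has energy $L^\theta$ and a surface of dimension $d_s<d$, and it is reached by crossing a barrier of height $L^\psi$. Fisher and Huse argued that $\theta\le\psi\le d-1$ \cite{FH88}. Drossel and Moore showed that the upper limit is attained on the hierarchical lattice and asked whether this carries over to ordinary lattices \cite{DM}. Later numerical work gave $0.25<\psi<0.54$ on the square lattice \cite{AHM}, and Monthus and Garel conjectured $\psi=d_s/2$ \cite{MG}. On the rigorous side, Chatterjee found macroscopic excitations whose energy is small compared with their surface \cite{Cha}, but this does not provide a path that leads to them. For $d\ge3$ we know of no derivation, even within the droplet picture, that improves on the order $L^{d-1}$ obtained by sweeping a flat wall through the sample \cite{FH88,Mar}.

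Here we give such a derivation. We study
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j,\qquad S_i=\pm1,
\end{equation}
on the cube $\{1,\dots,L\}^d$, $d\ge3$, with independent standard Gaussian couplings. A boundary condition assigns a value $\pm1$, or $0$ (free), to each site adjacent to the cube. The disorder average is written $\E$, and $C$ denotes constants that depend only on $d$.

Let $\Gamma_L$ be the least number with the following property: for every boundary condition, every configuration $S$ can be taken to every ground state by single-spin flips without the energy exceeding $H(S)+\Gamma_L$. Any two configurations are then connected with a barrier of at most $\Gamma_L$ above the higher of the two. We define $\psi=\limsup\ln\E\Gamma_L/\ln L$. The barrier $E_B$ between the two ground states of the free cube is at most $\Gamma_L$. At temperature $T>0$, let $\tau_L$ be the inverse spectral gap of continuous-time heat-bath dynamics, maximized over boundary conditions.

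We next define the density of walls. Two configurations \emph{disagree} on the bond $\langle ij\rangle$ if $S_iS_j\ne S_i'S_j'$. Take a rectangular box $V$ and two boundary conditions with values $\pm1$. At $T=0$, count the bonds inside $V$ on which the two ground states disagree. At $T>0$, take the mean of this count, minimized over all joint distributions whose marginals are the two Gibbs distributions. Let $N(V)$ be the maximum over pairs of boundary conditions, and put
\begin{equation}
\rho_T(R)=\frac1R+\sup_V\frac{\E N(V)}{|V|},
\end{equation}
where $V$ runs over boxes with all sides at least $R$.

Our main result holds without any assumption on the nature of the ordered phase. For integers $1\le w\le W/2$ and $W\le L-2$, let
\[
\epsilon_T=\rho_T(w)^{1/4}+w\rho_T(W)+\frac{W+\ln L}{L}.
\]
Then
\begin{align}
\E\Gamma_L&\le CL^{d-1}\epsilon_0,\label{main}\\
T\,\E\ln\tau_L&\le CL^{d-1}\epsilon_T+CT\ln L,\label{relax}\\
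\E E_B&\le CL^{d-1}\Big[\rho_0(W)^{1/4}+\frac{W+\ln L}{L}\Big].\label{flip}
\end{align}
We will deduce three statements from these inequalities.

(i) Either $\E\Gamma_L=o(L^{d-1})$, or almost surely there are incongruent ground states \cite{HF87}, that is, two ground states of the infinite lattice that disagree on a positive density of bonds.

(ii) If $\rho_0(R)=O(R^{-\delta})$ with $0<\delta\le1$, then
\begin{equation}
\psi\le d-1-\frac{\delta^2}{4+\delta+\delta^2},\label{psi}
\end{equation}
and $\E E_B=O(L^{d-1-\delta/(4+\delta)})$.

(iii) It is enough to make an assumption about free boundaries. For a bond $e$, let $\Lambda_R(e)$ be the cube of side $2R+1$ centered at a fixed end of $e$. Let $p(R)$ be the supremum, over boxes $V\supset\Lambda_R(e)$, of the probability that the free ground states of $V$ and $\Lambda_R(e)$ disagree on $e$. If $p(R)\to0$, then $\E\Gamma_L=o(L^{d-1})$. If $p(R)=O(R^{-\delta_0})$ with $\delta_0>0$, then (\ref{psi}) holds with $\delta=\delta_0/(4\delta_0+2d)$. The droplet picture predicts such a decay, with $\delta_0=d-d_s$, and quantities of this kind have been studied numerically \cite{MPY}.

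Our strategy is to show that any two configurations can be joined across a slab at a cost that is small compared with the area, and then to move the slab through the cube. For boundary spins chosen independently of the couplings, it is well known that gauge symmetry makes the cost of reversing one face small \cite{FH88,WZC}. The difficulty is that the spins on the faces of our slab depend on the couplings. We therefore need a bound that holds for all of the exponentially many boundary conditions at once.

We begin with an inequality that provides it. We use two standard facts \cite{BLM}. A $\lambda$-Lipschitz function of a standard Gaussian vector exceeds its mean by $z$ with probability at most $e^{-z^2/2\lambda^2}$, and $M$ such functions satisfy
\begin{equation}
\E\max_\alpha\xi_\alpha\le\max_\alpha\E\xi_\alpha+\lambda\sqrt{2\ln M}.\label{max}
\end{equation}
Let $J$ be a standard Gaussian vector and $P_1,\dots,P_k$ disjoint groups of its components. Let $f_1,\dots,f_M$ be Lipschitz functions with $|\nabla f_\alpha(J)|^2\le G(J)$ almost everywhere. Suppose also that the part $\nabla_jf_\alpha$ of the gradient belonging to any one group obeys $|\nabla_jf_\alpha|^2\le A$. Write $\E_jf$ for the average over the components in $P_j$, and $\bar f=k^{-1}\sum_j\E_jf$. With $J'$ an independent copy of $J$, the vectors
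\[
X_\phi=J\cos\phi+J'\sin\phi,\quad Z_\phi=J\sin\phi-J'\cos\phi
\]
are independent and standard Gaussian. Let $\E'$ average over $J'$ only. We claim that for $0<\phi\le1$,
\begin{multline}
\E\max_\alpha\big[f_\alpha(J)-\E'\bar f_\alpha(X_\phi)\big]\\
\le\sqrt{2\ln M}\,\Big(\phi\sqrt{\E G}+\phi^{-1}\sqrt{A/k}\Big).\label{gauss}
\end{multline}

The proof has two parts. The first uses the Maurey--Pisier rotation \cite{Pis},
\[
f_\alpha(J)-f_\alpha(X_\phi)=\int_0^\phi\nabla f_\alpha(X_u)\cdot Z_u\,du .
\]
Applying (\ref{max}) at fixed $X_u$, and then Jensen's inequality, gives
\[
\E\max_\alpha[f_\alpha(J)-\E'f_\alpha(X_\phi)]\le\phi\sqrt{2\ln M\;\E G}.
\]
For the second part, let $U^j_u$ be the Ornstein--Uhlenbeck semigroup acting on the group $P_j$. As in Stein's method, we put
\[
v^j_\alpha=\int_0^\infty\nabla_jU^j_uf_\alpha\,du=\int_0^\infty e^{-u}U^j_u\nabla_jf_\alpha\,du .
\]
Then $|v^j_\alpha|^2\le A$. Since the generator is $\nabla_j^2-x\cdot\nabla_j$, we also have $f_\alpha-\E_jf_\alpha=x\cdot v^j_\alpha-\operatorname{div}v^j_\alpha$. The $k$ vector fields point in orthogonal directions, so their mean $v_\alpha$ satisfies $|v_\alpha|^2\le A/k$. Gaussian integration by parts in $J'$ gives
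\begin{align*}
\E'(f_\alpha-\bar f_\alpha)(X_\phi)&=\E'\big[v_\alpha(X_\phi)\cdot(X_\phi-J'/\sin\phi)\big]\\
&=\cot\phi\;\E'\big[v_\alpha(X_\phi)\cdot Z_\phi\big].
\end{align*}
By (\ref{max}), the mean of the maximum over $\alpha$ is at most $\phi^{-1}\sqrt{2\ln M\,A/k}$. Adding the two parts proves (\ref{gauss}).

We now apply this to a thin slab. A layer consists of the $n=L^{d-1}$ sites with a given first coordinate. The slab between layers $a$ and $b$ has width $w=b-a-1\le L-2$, and contains all bonds of the cube that touch a layer strictly between them. For the moment its lateral faces are free. Let $F(s,t)$ be its free energy, or its minimal energy if $T=0$, when layers $a$ and $b$ carry the configurations $s$ and $t$.

Removing the sites on the lateral faces from the $w$ inner layers leaves a box $V$ with all sides at least $w$. At most $Cn$ bonds of the slab are not inside $V$. Given two boundary conditions of the slab, draw the spins outside $V$ independently in the two systems, and then use the optimal joint distribution in $V$. The mean number of disagreeing bonds is then at most
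\begin{equation}
G_w=N(V)+Cn,\qquad \E G_w\le Cwn\rho_T(w).\label{G}
\end{equation}

Consider the $M=2^{3n}$ functions $f=F(s,t')-F(s,t)$. The derivative of $f$ with respect to $J_{ij}$ is a difference of two thermal averages of $S_iS_j$. Its square is at most four times the probability of disagreement on that bond, so $|\nabla f|^2\le4G_w$. Let $P_j$ consist of the $n$ couplings between layers $j$ and $j+1$, so that $k=w+1$ and $A=4n$. Choose $\phi=w^{-1/2}\rho_T(w)^{-1/4}$, which is at most 1 because $\rho_T(w)\ge1/w$. The right-hand side of (\ref{gauss}) is then at most $Cn\rho_T(w)^{1/4}$. The idea that a perturbation of variance about $1/w$ erases relative orientations at distance $w$ comes from Ref.~\cite{Cha}.

It remains to bound $\bar f$. Let $\kappa(t,t')$ be the number of bonds within a layer on which $t$ and $t'$ disagree. Multiply each spin beyond layer $j$ by $t_yt'_y$, where $y$ is its transverse position. This turns $t'$ into $t$. It changes signs in $P_j$, which does not affect $\E_j$. It also reverses, in some of the inner layers, the couplings at the $\kappa(t,t')$ positions of disagreement, and it changes nothing else.

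For each position $q$ of a bond within a layer, let $h_q$ be the sum of the $w$ absolute couplings at that position. We have just shown that $|\E_jf|\le2\sum h_q$, summed over the positions of disagreement. Since $\E'h_q(X_\phi)\le h_q(J)+w$, it follows that
\[
|\E'\bar f(X_\phi)|\le4w\kappa(t,t')+2\sum_{\text{all }q}(h_q-w)_+ .
\]
Now $h_q$ is $\sqrt w$-Lipschitz with mean below $0.8w$, so $\E(h_q-w)_+\le5e^{-w/50}\le C\rho_T(w)^{1/4}$. Hence there is a random variable $\Delta$ such that, for all $s,t,t'$,
\begin{equation}
\begin{gathered}
|F(s,t')-F(s,t)|\le\Delta+4w\kappa(t,t'),\\
\E\Delta\le Cn\rho_T(w)^{1/4}.
\end{gathered}\label{thin}
\end{equation}

Next we take a thick slab, of width $W=b-a-1\ge2w$, and bound the cost of exchanging two boundary conditions,
\[
Q=\max_{s,t,s',t'}\big[F(s',t)+F(s,t')-F(s,t)-F(s',t')\big].
\]
For a layer $c$ with $a+w<c<b$, let $F_c(s,r)$ be the free energy of the slab between $a$ and $c$. Inequality (\ref{thin}), applied to the slab of width $w$ that ends at $c$, holds for every configuration on its left face. It therefore survives the summation over the earlier layers:
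\[
|F_c(s,r')-F_c(s,r)|\le\Delta_c+4w\kappa(r,r').
\]
Put $g(r)=F_c(s',r)-F_c(s,r)$, regarded as a function of the spins in layer $c$. Jensen's inequality gives
\[
F(s',t)-F(s,t)=-T\ln\langle e^{-g/T}\rangle_{s,t}\le\langle g\rangle_{s,t},
\]
and likewise $F(s,t')-F(s',t')\le-\langle g\rangle_{s',t'}$. At $T=0$ the same bounds follow by using layer $c$ of the ground state as a trial configuration.

We evaluate $\langle g\rangle_{s,t}-\langle g\rangle_{s',t'}$ in the joint distribution that led to (\ref{G}). It is at most $2\Delta_c$ plus $8w$ times the mean number of disagreements in layer $c$. Averaging over the $W-w$ choices of $c$, we obtain
\[
Q\le\frac{2\sum_c\Delta_c+8wG_W}{W-w},
\]
and therefore
\begin{equation}
\E Q\le Cn\big[\rho_T(w)^{1/4}+w\rho_T(W)\big].\label{thick}
\end{equation}

We need this bound for all positions of the slab and all boundary conditions of the cube. The variable $Q$ is $C\sqrt{Wn}$-Lipschitz. By (\ref{max}), maximizing over the position adds at most $C\sqrt{Wn\ln L}$ to its mean. This is at most $Cn(W+\ln L)/L$, because $n\ge L^2$.

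Call a strip the set of sites in at most $2W+1$ consecutive layers that share the value of one transverse coordinate. Let $Y$ be the largest sum of $|J_{ij}|$ over the bonds touching a strip. Again by (\ref{max}), $\E Y\le Cn(W+\ln L)/L$. Restoring the lateral boundary condition changes $F$ by at most $2(d-1)Y$. The cost of an exchange is thus always at most $Q^*=\max_aQ+8(d-1)Y$, and
\begin{equation}
\E(Q^*+Y)\le Cn\epsilon_T.\label{all}
\end{equation}

We can now construct the path at $T=0$. Let $a_j=1+j(W+1)$, and let $m$ be the largest integer with $a_m\le L$. Given a configuration $S$ and a ground state $S^*$, put $S^{(0)}=S$ and $S^{(m+1)}=S^*$. For $1\le j\le m$, let $S^{(j)}$ equal $S^*$ up to layer $a_{j-1}$, equal $S$ from layer $a_j$ onwards, and minimize the energy in between. Define $\tilde S^{(j)}$ with the roles of $S$ and $S^*$ interchanged. By the definition of $Q^*$,
\[
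H(S^{(j)})+H(\tilde S^{(j)})\le H(S)+H(S^*)+Q^* .
\]
As $H(\tilde S^{(j)})\ge H(S^*)$, we find $H(S^{(j)})\le H(S)+Q^*$.

The configurations $S^{(j)}$ and $S^{(j+1)}$ differ only in the block $\Omega_j$ of sites strictly between layers $a_{j-1}$ and $a_{j+1}$. Order its sites lexicographically, with the second coordinate most significant. All bonds between an initial segment and the rest of the block then touch a single strip. If two configurations are equal outside $\Omega_j$, exchanging their spins on an initial segment therefore changes the sum of their energies by at most $4Y$.

Let $\omega$ minimize the energy among the configurations that equal $S^{(j)}$ outside $\Omega_j$. Pass from $S^{(j)}$ to $\omega$ site by site in this order. At each stage the complementary configuration has energy at least $H(\omega)$, so the current one has energy at most $H(S^{(j)})+4Y$. Do the same from $S^{(j+1)}$, and traverse that path backwards. Joining all pieces gives
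\[
\Gamma_L\le Q^*+4Y,
\]
which proves (\ref{main}).

For (\ref{flip}), take free boundaries and $S=-S^*$. Then $H(S^{(j)})-H(S^*)$ is at most $D=\max_{s,t}[F(s,-t)-F(s,t)]$, evaluated in the $j$th slab. Since $\kappa(t,-t)=0$, Eq.~(\ref{thin}) at width $W$ gives $\E D\le Cn\rho_0(W)^{1/4}$. The variable $D$ is also $C\sqrt{Wn}$-Lipschitz, and the rest of the argument is unchanged.

At $T>0$ we use the same construction as a system of canonical paths \cite{JS,Mar}. Draw $S$ and $S^*$ independently from the Gibbs distribution $\mu$, and fill the slab of $S^{(j)}$ from the conditional Gibbs distribution. The distribution $\pi$ of the two faces of a slab under $\mu$ obeys
\[
\pi(s,t')\pi(s',t)\le e^{Q^*/T}\pi(s,t)\pi(s',t').
\]
Summing over $s'$ and $t'$, and using the Markov property, shows that the distribution of $S^{(j)}$ is at most $e^{Q^*/T}\mu$. Between $S^{(j)}$ and $S^{(j+1)}$ insert a configuration in which $\Omega_j$ is redrawn from the conditional Gibbs distribution. The Cauchy--Schwarz inequality over these $2(m+1)$ steps gives, for any observable $O$,
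\[
\operatorname{Var}O\le4(m+1)e^{Q^*/T}\sum_{j=0}^m\langle\operatorname{Var}_{\Omega_j}O\rangle,
\]
where $\operatorname{Var}_{\Omega_j}$ is the variance conditioned on the spins outside the block.

Within a block, interpolate site by site between two independent samples. The exchange bound shows that each intermediate configuration has a distribution at most $e^{4Y/T}$ times the conditional Gibbs distribution. Hence
\[
\langle\operatorname{Var}_{\Omega_j}O\rangle\le\tfrac12L^de^{4Y/T}\sum_{i\in\Omega_j}\langle(\delta_iO)^2\rangle,
\]
where $\delta_iO$ is the change of $O$ when spin $i$ is flipped. All flip rates are at least $\frac12e^{-2Y/T}$, so the Dirichlet form is at least $\frac14e^{-2Y/T}\sum_i\langle(\delta_iO)^2\rangle$. Each site lies in at most two blocks, and $m+1\le L$. Thus
\[
\tau_L\le16L^{d+1}e^{(Q^*+6Y)/T},
\]
and (\ref{relax}) follows from (\ref{all}).

We turn to the consequences. If $\rho_T(R)\to0$, choose $W=\lfloor\sqrt L\rfloor$ and let first $L$ and then $w$ tend to infinity. This gives $\epsilon_T\to0$. If $\rho_T(R)=O(R^{-\delta})$, put $\chi=\delta^2/(4+\delta+\delta^2)$ and choose $w\sim L^{4\chi/\delta}$ and $W\sim L^{1-\chi}$. This gives $\epsilon_T=O(L^{-\chi})$. In (\ref{flip}) choose $W\sim L^{4/(4+\delta)}$. Statement (ii) follows, as do the corresponding bounds on $\ln\tau_L$.

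For (i), suppose that $\rho_0(R)$ does not tend to zero. There is then a sequence of boxes with diverging sides along which $\E N(V)/|V|$ stays bounded away from zero. In each box take the two ground states that attain $N(V)$, and move the origin to a uniformly chosen site. Pass to a subsequential weak limit of the joint distribution of the couplings and the two states. The limit is translation invariant, its couplings have the original distribution, and both states are stable against all finite flips. They disagree at the origin with positive probability. By the ergodic theorem, they disagree on a positive density of bonds with positive probability. The existence of such a pair is a translation-invariant property of independent couplings, so it has probability one.

Statement (iii) follows from the estimate
\begin{equation}
\rho_0(W)\le C\big[p(R)+R^{d/2}W^{-1/4}\big],\label{free}
\end{equation}
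valid for all $R,W\ge1$. To prove it, we use the observation that the disorder, conditioned on a spin configuration, is strongly log-concave (see Ref.~\cite{ALMP} and the references there). We also use the transport inequality \cite{Tal}: if $\nu_0$ is a standard Gaussian distribution conditioned on a convex set, and $\nu\le e^{I}\nu_0$, then samples of $\nu$ and $\nu_0$ can be drawn jointly with mean squared distance at most $2I$.

Let $V$ have all sides at least $W$, and let $\partial V$ be the set of adjacent sites. Choose boundary spins $\pm1$ in any way, possibly depending on the couplings, and let $S$ be the resulting ground state. Put $K_{ij}=J_{ij}S_iS_j$ on the bonds touching $V$. The vector $K$ lies in the convex cone on which its sum over the boundary of every subset of $V$ is nonnegative. By gauge symmetry this cone has Gaussian measure $2^{-|V|}$. Let $\nu_0$ be the Gaussian distribution conditioned on it. Summing over the $2^{|V|+|\partial V|}$ possible values of $S$, we see that the distribution of $K$ is at most $2^{|\partial V|}\nu_0$.

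The same holds for the vector $K^0$ built from the free ground state of the box obtained by enlarging $V$ by one site on each side. We can therefore draw $K$ and $K^0$ jointly so that
\[
\E|K-K^0|^2\le C|\partial V|\le C|V|/W .
\]

Consider a bond $e$ with $\Lambda_R(e)\subset V$. Let $u_e(J)$ be the minimal energy of the free cube $\Lambda_R(e)$ when the spins of $e$ are antiparallel, minus the minimal energy when they are parallel. By gauge symmetry, $S$ disagrees on $e$ with the free ground state of $\Lambda_R(e)$ exactly when $u_e(K)<0$. For $K^0$ this has probability at most $p(R)$. Moreover, $|u_e(K^0)|$ is distributed as $|u_e(J)|$, and $u_e(J)-2J_e$ does not depend on $J_e$. Hence $|u_e(K^0)|\le z$ has probability at most $z$. Markov's inequality now gives
\[
\operatorname{Prob}[u_e(K)<0]\le p(R)+z+\frac2z\sum_{e'\subset\Lambda_R(e)}\E|K_{e'}-K^0_{e'}| .
\]
Summed over $e$, the last term is at most $C|V|R^dW^{-1/2}/z$. We choose $z=R^{d/2}W^{-1/4}$. The bonds with $\Lambda_R(e)\not\subset V$ number at most $C|V|R/W\le C|V|z$.

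Both ground states that attain $N(V)$ are thus close to the same reference values, namely those of the small free cubes, and (\ref{free}) follows. If $p(R)\to0$, we let $W$ and then $R$ tend to infinity and obtain $\rho_0\to0$. For a power law we choose $R\sim W^{1/(4\delta_0+2d)}$. This proves (iii).

The Gaussian form of the couplings can be relaxed. Suppose that each coupling is an odd, strictly increasing function of a Gaussian variable, with Lipschitz constant at most one; a suitably scaled uniform distribution is an example. We then differentiate with respect to the Gaussian variables. The gradients can only become smaller, and each $|J_{ij}|$ is bounded by the absolute value of its Gaussian variable. Equations (\ref{main})--(\ref{flip}) and statements (i) and (ii) therefore remain valid. Our proof of (iii) needs Gaussian couplings, and the $\pm J$ model is not covered.

In summary, barriers of order $L^{d-1}$ on a hypercubic lattice with $d\ge3$ would require both incongruent ground states and a free-boundary ground state that fails to converge. The droplet picture excludes both, and its prediction for $p(R)$ implies $\psi<d-1$. The hierarchical lattice behaves differently because a single spin there can have $L^{d-1}$ neighbors. We have not proved $\psi<d-1$ unconditionally. The number of ground states in $d\ge3$ is an open problem \cite{NS}, and if walls fill space our inequalities give no improvement on the order $L^{d-1}$. Nor do we expect the exponent in (\ref{psi}) to be sharp, since it lies well above the conjectured value $d_s/2$.

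\end{document}
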